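\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Om}{\mathcal{O}_{\min}}
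\newcommand{\ve}{\varepsilon}
\newcommand{\nat}{\natural}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Representations attached to the minimal orbit]{Classification of representations of real simple Lie groups attached to the minimal nilpotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the irreducible $(\g_\C,K)$-modules of a simple real Lie group whose annihilators have the closure of the minimal nilpotent orbit as associated variety. The annihilator need not be completely prime, and type $A$ is allowed. We describe the $K$-types and decide unitarizability in terms of a finite-dimensional module over the minimal finite $W$-algebra.\\
\textit{Mathematics Subject Classification:} 22E46, 17B35.\\
\textit{Key Words and Phrases:} Minimal representation; Primitive ideal; Finite $W$-algebra.
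\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected, simply connected simple real Lie group. Write $\g=\kk+\p$ for a Cartan decomposition of its Lie algebra and $K$ for the analytic subgroup of $\kk$. Then $\g_\C$ is $\s$ (the \emph{real case}) or $\s\oplus\s$ (the \emph{complex case}), where $\s$ is a complex simple Lie algebra. We leave aside the classical case $\s=\mf{sl}(2,\C)$.

Let $\Om$ be the minimal nilpotent orbit of $\s$, and $\cP$ the set of primitive ideals of $U(\s)$ with associated variety $\overline{\Om}$. We call an irreducible $(\g_\C,K)$-module \emph{quasi-minimal} if its annihilator in each factor $U(\s)$ belongs to $\cP$. Whenever such modules exist, they are exactly the infinite-dimensional irreducible modules of least Gelfand--Kirillov dimension.

The set $\cP$ is infinite, but outside type $A$ only one of its members, the Joseph ideal $J_0$ \cite{Jos76}, is completely prime. The modules belonging to $J_0$ are called \emph{minimal}. H.~Tamori \cite{Tam19}, building on \cite{GS05}, classified them. He found that they are unitarizable and that their $K$-types form one pencil $\bigoplus_{n\ge0}V(\mu_0+n\beta)$. In \cite{Tam21} he treated the completely prime members of $\cP$ for the real forms of $\mf{sl}(n,\C)$. We remove the assumption of complete primality.

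\begin{prob}
Find all quasi-minimal modules, describe their $K$-types, and decide which of them are unitarizable.
\end{prob}

Let $\g^\nat$ be the centralizer in $\g$ of an $\mf{sl}_2$-subalgebra attached to $\Om$. By a theorem of A.~Premet, the annihilator of a quasi-minimal module $M$ determines a finite-dimensional $\g^\nat$-module $Y_M$. Its dimension is the Goldie rank of the annihilator, and it is trivial if $M$ is minimal. Our results are as follows.
\begin{itemize}
\item The number of quasi-minimal modules with a given annihilator is shown in Table~\ref{number}. Outside type $A$ it does not depend on the annihilator (Theorem~\ref{main}).
\item The $K$-types of $M$ form one pencil for each irreducible constituent of $Y_M|_{\g^\nat\cap\kk}$ (Theorem~\ref{main}). In the real case outside type $A$ we give an exact formula for all multiplicities (Theorems~\ref{blattner} and~\ref{closed}).
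\item If $\g$ has real rank at least two, then $M$ is unitarizable if and only if $Y_M$ is (Theorem~\ref{unitary}). In particular, unitarizable quasi-minimal modules are minimal unless $\g$ is of type $A$, $\mf{so}(p,2)$ or $\mf{so}^*(2n)$.
\end{itemize}

\begin{table}[ht]
\caption{The number of quasi-minimal modules with annihilator $I\in\cP$, or $(I,I')\in\cP\times\cP$ in the complex case. The invariant $\kappa(I)\in\C/\Z$ is defined in Section~\ref{sec:prelim}.}\label{number}
\centering
\begin{tabular}{ll}\toprule
$\g$&number\\\midrule
$\mf{sp}(n,\R)$ $(n\ge2)$&$4$\\
$\mf{so}(p,2)$ $(p\ge5)$, $\mf{so}^*(2n)$ $(n\ge4)$, $\mf e_{6(-14)}$, $\mf e_{7(-25)}$&$2$\\
$\mf{so}(p,q)$ ($p,q\ge3$, $p+q\ge8$ even), $\mf{so}(2n,3)$ $(n\ge2)$&$1$\\
$\mf e_{6(6)},\mf e_{6(2)},\mf e_{7(7)},\mf e_{7(-5)},\mf e_{8(8)},\mf e_{8(-24)},\mf f_{4(4)},\g_{2(2)}$&$1$\\
$\mf{sp}(n,\C)$ $(n\ge2)$&$2$\\
complex, not of type $A$ or $C$&$1$\\\midrule
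$\mf{su}(p,1)$ $(p\ge2)$, $\mf{sl}(n,\R)$ $(n\ge4)$&$2$\\
$\mf{su}(p,q)$ $(p,q\ge2)$&$2$ if $\kappa(I)=0$, else $0$\\
$\mf{sl}(3,\R)$&$3$ if $\kappa(I)=\frac12$, else $2$\\
$\mf{sl}(n,\C)$ $(n\ge3)$&$1$ if $\kappa(I)=-\kappa(I')$, else $0$\\\midrule
all other $\g$&$0$\\\bottomrule
\end{tabular}
\end{table}

Several earlier results are close to ours. D.~Vogan \cite[Corollary 3.6]{Vog81} proved in the real case that the $K$-types form finitely many pencils; we determine their number and position. I.~Losev and S.~Yu \cite{LY23} classify Harish-Chandra modules for many orbits, but for the ideals that come from quantizing the orbit, which are completely prime. The highest weight modules with annihilator in $\cP$ are studied in \cite{Jos98,BMXX24}. The row $\mf{sl}(n,\C)$ of Table~\ref{number} is essentially contained in \cite{BCLS23}, and counting results for linear groups of type $A$ are in \cite{Wan25}. Unitarizability was known for highest weight modules \cite{EHW83,Jak83}, and for $\mf{sp}(n,\R)$ and $\mf{so}(p,q)$ with $p,q\ge3$ \cite{HL99}, \cite[Remark 5.3]{Tam19}. For exceptional groups of real rank at least three, H.~Salmasian \cite{Sal06} characterized the minimal representation among unitary ones by its restriction to the Heisenberg parabolic subgroup. Our proof of the necessity in Theorem~\ref{unitary} is an algebraic relative of his argument.

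Our main tool is Premet's description \cite{Pre07} of $U(\s)$ localized at a long root vector. In Section~\ref{sec:criterion} we apply it to a vector in $\p_\C$. This gives an elementary substitute for Losev's restriction functor \cite[Section 6.1]{Los15}, and replaces the multiplicity-one argument of \cite{GS05,Tam19}, which is not available for general ideals. In Section~\ref{sec:class} translation functors reduce the count to Tamori's two classifications. Section~\ref{sec:mult} proves the multiplicity formulas. In Section~\ref{sec:unitary} we localize at a real root vector to treat unitarizability.

For the noncompact $\g$ in the last row of Table~\ref{number}, the smallest infinite-dimensional modules belong to larger orbits, and we do not study them.

\textit{Notation}: $\ve$ is the sign character of a Weyl group, and $\rho(\mf v)$ is half the sum of the weights of a space $\mf v$.

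\section{Preliminaries}\label{sec:prelim}
In this section we collect the known results on $\cP$ that we use.

As in \cite{Tam19}, $K$ may be noncompact, and $(\g_\C,K)$-modules are direct sums of finite-dimensional irreducible $K$-modules. Put $U=U(\s)$. In the complex case we identify $\g_\C$ with $\s\oplus\s$ so that $\kk_\C$ is the diagonal, and write $(I,I')$ for the ideal $I\otimes U+U\otimes I'$.

Let $(E,H,F)$ be an $\mf{sl}_2$-triple in $\s$ with $E\in\Om$, and $\s^\nat$ its centralizer. The eigenspaces $\s(i)$ of $\ad H$ vanish for $|i|>2$. We have $\s(0)=\C H\oplus\s^\nat$, and $\s(1)\oplus\s(2)$ is a Heisenberg algebra with center $\s(2)=\C E$.

Let $U_E$ be the Ore localization of $U$ at $E$. Conjugation by $E$ is locally unipotent on $U_E$. Using its unipotent square root, we adjoin an element $S$ with $S^2=E$ and obtain a $\Z/2$-graded algebra $\widetilde U=U_E\oplus U_ES$. Let $\cD$ be the subalgebra generated by $H$ and $S^{\pm1}$, so that $[H,S]=S$. Let $\cA$ be the Weyl algebra generated by $S^{-1}\s(1)$. It commutes with $\cD$. Let $\cH$ be the centralizer of $\cD$ and $\cA$ in $\widetilde U$. For $x\in\s^\nat$ there is a unique symmetrized quadratic element $q(x)\in\cA$ with $\ad q(x)=\ad x$ on $\cA$. The map $x\mapsto\Theta_x:=x-q(x)$ is a Lie algebra homomorphism $\s^\nat\to\cH$.

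\begin{fact}[{\cite[Theorems 1.1 and 1.2, Section 1.5, Corollary 2.1]{Pre07}}]\label{premet}
\leavevmode
\begin{enumerate}
\item We have $\widetilde U=\cD\otimes\cA\otimes\cH$, and $\cH$ is the finite $W$-algebra of $\Om$. It is generated by the $\Theta_x$, the Casimir element of $\s$, and a copy of the $\s^\nat$-module $\s(1)$. Its two-sided ideals are $\Z/2$-graded.
\item The map $Y\mapsto U\cap(\cD\otimes\cA\otimes\Ann Y)$ is a bijection from the finite-dimensional irreducible $\cH$-modules, up to isomorphism, onto $\cP$. The Goldie rank of this ideal is $\dim Y$.
\end{enumerate}
\end{fact}

Write $Y_I$ for the module corresponding to $I\in\cP$. An ideal of $U_E$ is generated by its intersection with $U$, so
\begin{equation}\label{quotient}
U/I\subset\widetilde U/\widetilde UI=\cD\otimes\cA\otimes\End Y_I .
\end{equation}
The grading of $\End Y_I$ comes from a decomposition $Y_I=Y_I^+\oplus Y_I^-$, which we fix with $Y_I^+\ne0$. Since $\s^\nat$ acts semisimply on $\End Y_I$, it acts semisimply on $Y_I$.

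The construction is natural in two ways. First, an inner automorphism of $\s$ preserves $I$, so it carries the module $Y_I$ of one triple to the module $Y_I$ of the image triple. Second, the principal anti-automorphism $u\mapsto\check u$ extends to $\widetilde U$ by $S\mapsto\sqrt{-1}S$ and sends $\Theta_x$ to $-\Theta_x$. Hence $Y_{\check I}\cong Y_I^*$ as $\s^\nat$-modules.

\begin{df}
For a quasi-minimal module $M$ we put $Y_M:=Y_I$ if $\Ann M=I$, and $Y_M:=Y_I\otimes Y_{I'}$ if $\Ann M=(I,I')$.
\end{df}

Fix a Cartan subalgebra $\h$ of $\s$. Let $\Delta$, $W$, $P$ be the root system, Weyl group and weight lattice. Let $\Pi$ be a set of simple roots, $\omega_\alpha$ the fundamental weights and $\rho$ their sum. For $\lambda\in\h^*$ let $\Delta_\lambda$ be the integral root system and $W_\lambda$ its Weyl group. Let $L(\lambda)$ be the irreducible module of highest weight $\lambda-\rho$. The \emph{numerator} of a highest weight module is the product of its character with the Weyl denominator.

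\begin{fact}[{see \cite{Jos98,Dou90} and \cite[Sections 5 and 8]{Pet18}}]\label{ideals}
\leavevmode
\begin{enumerate}
\item Members of $\cP$ with integral infinitesimal character exist only if $\s$ is simply laced. In that case, for $\lambda\in P$ dominant, there is one member $I(\lambda,\alpha)$ with infinitesimal character $\lambda$ for each $\alpha\in\Pi$ such that $\langle\lambda,\delta^\vee\rangle>0$ for all $\delta\in\Pi\setminus\{\alpha\}$, and there are no others. We have $I(\lambda,\alpha)=\Ann L(s_\alpha\lambda)$.
\item Let $\lambda$ in $(1)$ be regular. A module with annihilator $I(\lambda,\alpha)$ is killed by translation to the wall of $\delta\in\Pi$ exactly when $\delta\ne\alpha$. If it is an irreducible highest weight module, its numerator is $\sum_w\ve(w)f(w)e^{w\lambda}$, where $f$ is a constant plus a matrix coefficient of the reflection representation.
\item A nonintegral $\lambda$ is the infinitesimal character of some $I\in\cP$ if and only if $\lambda$ is regular and $(\Delta,\Delta_\lambda)$ is of type
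\[(A_{n-1},A_{n-2}),\quad(B_n,B_{n-1}\times B_1),\quad(C_n,D_n),\quad(F_4,C_4)\quad\text{or}\quad(G_2,A_2).\]
Then $I$ is unique. If $\lambda$ is dominant for $\Delta_\lambda$, then $I=\Ann L(\lambda)$, and $L(\lambda)$ has numerator $\sum_{w\in W_\lambda}\ve(w)e^{w\lambda}$.
\end{enumerate}
\end{fact}

The list in (3) consists of the proper integral root systems with $|\Delta|-|\Delta_\lambda|\le\dim\Om$, and equality holds for each of them.

Call two members of $\cP$ \emph{linked} if their infinitesimal characters lie in one orbit of $W\ltimes P$. In types $D$ and $E$ all these characters are integral. In the last four cases of (3), $\Delta_\lambda$ has full rank. Thus $\lambda$ is conjugate to a vertex of the fundamental alcove, and the extended Dynkin diagram of $\Delta^\vee$ shows that this vertex is unique up to $W\ltimes P$. Hence \emph{outside type $A$ all members of $\cP$ are linked}.

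For $\s=\mf{sl}(n,\C)$, write the infinitesimal character of $I\in\cP$ as $(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\equiv\dots\equiv\lambda_{n-1}\bmod\Z$. The linkage class of $I$ is determined by
\[\kappa(I):=\lambda_n-\lambda_1\in\C/\Z .\]
The completely prime members of $\cP$ are the ideals $J_a$ $(a\in\C)$ of \cite{Tam21}. Here $J_a$ is the kernel of the action by the operators $x_i\partial_j$ on functions homogeneous of degree $a-n/2$. We have $\kappa(J_a)=a-n/2$, so every linkage class contains some $J_a$.

\section{Criterion for isomorphism}\label{sec:criterion}
Fix a Cartan subalgebra $\ft$ of $\kk$ and a positive system, with Weyl group $W_K$ and half sum $\rho_\kk$. Let $V(\mu)$ be the irreducible $K$-module of highest weight $\mu$. Let $M$ be quasi-minimal. We first choose a triple adapted to $M$.

Consider the real case. The associated variety of $M$ is a nonzero closed $K$-stable cone in $\overline{\Om}\cap\p_\C$, so it contains a highest weight vector of $\p_\C$. Hence every highest weight vector of $\p_\C$ lies in $\Om$; if $G/K$ is Hermitian, both are long root vectors. A nilpotent element of $\g_\C$ acts on $M$ either injectively or locally nilpotently. If all highest weight vectors of $\p_\C$ acted locally nilpotently, then $\g_\C$ would have a basis of locally finite elements, and $M$ would be finite-dimensional. So we can choose a highest weight vector $E\in\p_\C$, of weight $\beta$, that acts injectively. We scale it so that $F=\overline E$ and $H=[E,F]\in\ft_\C$ complete it to a triple.

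In the complex case let $\beta$ be the highest root of $\s\cong\kk_\C$, and $(E,H,F)$ the corresponding triple. We let $H$ act diagonally and $E$ act through the first factor. By the same argument $E$ acts injectively.

Let $\mf r\subset\g$ be the subalgebra, isomorphic to $\mf{sl}(2,\R)$ or $\mf{sl}(2,\C)$, whose complexification is spanned by the triple or by its two copies. Let $\g^\nat$ be its centralizer in $\g$, and put $\kk^\nat=\g^\nat\cap\kk$ and $\ft^\nat=\g^\nat\cap\ft$. Then $Y_M$ is a $\g^\nat$-module. Let $\n_\beta$ be the sum of the positive eigenspaces of $\ad H$ in $\kk_\C$. Then $\C H+\kk^\nat_\C+\n_\beta$ is a standard parabolic subalgebra of $\kk_\C$. Write $V^\nat(\xi)$ for the irreducible $\kk^\nat$-module of highest weight $\xi|_{\ft^\nat}$.

Since $\n_\beta\neq0$, the weight $\beta$ does not vanish on $[\kk,\kk]\cap\ft$. Define $d\geq1$ by requiring that $c\beta$ be integral for $[\kk,\kk]$ exactly when $c\in d^{-1}\Z$. Outside type $A$ we have $d=2$ for $\mf{sp}(n,\R)$ and $\mf{sp}(n,\C)$, and $d=1$ otherwise \cite[Lemma 4.8]{Tam19}. Clearly $d=1$ for $\mf{sl}(n,\C)$.

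\begin{prop}\label{criterion}
\leavevmode
\begin{enumerate}
\item There are weights $\mu_1,\dots,\mu_l$ such that
\begin{equation}\label{pencils}
M|_K\cong\bigoplus_{i=1}^l\bigoplus_{n\ge0}V(\mu_i+n\beta),\qquad
Y_M|_{\kk^\nat}\cong\bigoplus_{i=1}^lV^\nat(\mu_i+\rho(\n_\beta)).
\end{equation}
\item The module $M$ is determined by $\Ann M$, the weight $\beta$, and the class $t\in\C/2\Z$ in \eqref{vacuum} below. At most $d$ modules have a given annihilator and a given $\beta$.
\end{enumerate}
\end{prop}

The proof rests on the next lemma, which we shall also apply to highest weight modules. Put $M_E=U_E\otimes_UM$.

\begin{lem}\label{local}
Let $M$ be an irreducible $U$-module with annihilator $I\in\cP$, and put $Y=Y_I$. Suppose that $H$ acts semisimply, $E$ acts injectively, and a Lagrangian subspace $\mf l\subset\s(1)$ acts locally nilpotently. Then for some $t\in\C/2\Z$ there is an isomorphism of graded $\widetilde U$-modules
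\[\widetilde U\otimes_UM\cong S^t\C[S^{\pm1}]\otimes\mathcal F\otimes Y,\]
where $S^t$ is even with $H$-eigenvalue $t$, and $\mathcal F=\cA/\cA S^{-1}\mf l$. In particular,
\begin{equation}\label{vacuum}
(M_E)^{\mf l}\cong\bigl(S^t\C[E^{\pm1}]\otimes Y^+\bigr)\oplus\bigl(S^{t+1}\C[E^{\pm1}]\otimes Y^-\bigr).
\end{equation}
An element $x\in\s^\nat$ normalizing $\mf l$ acts on this space by $\Theta_x-\frac12\tr(\ad x|_{\mf l})$. Given $\mf l$, the module $M$ is determined by $I$ and $t$.
\end{lem}
\begin{proof}
Every nonzero $U$-submodule of $M_E$ meets $M$. Hence $M_E$ is irreducible over $U_E$, and $M$ is its only irreducible $U$-submodule. It follows that $\widetilde M:=\widetilde U\otimes_UM=M_E\oplus SM_E$ has no proper nonzero graded submodule. It is a module over the algebra \eqref{quotient}.

As $S^{-1}\mf l$ acts locally nilpotently, Kashiwara's lemma for the Weyl algebra gives $\widetilde M=\mathcal F\otimes\widetilde M^{\mf l}$. Moreover $\widetilde M^{\mf l}=X\otimes Y$, where $X$ is a graded $\cD$-module with no proper nonzero graded submodule. Take a homogeneous $H$-eigenvector $v\in X$. After multiplying by $S$ we may assume that it is even. Then $X=\C[S^{\pm1}]v$, and the isomorphism follows.

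Finally, $x=\Theta_x+q(x)$, and the symmetrized quadratic element $q(x)$ acts on the generator of $\mathcal F$ by $-\frac12\tr(\ad x|_{\mf l})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
In the real case $[\s(1),\s(1)]\subset\p_\C$. So the complementary subspaces $\n_\beta=\s(1)\cap\kk_\C$ and $\s(1)\cap\p_\C$ are isotropic, hence Lagrangian. Thus Lemma~\ref{local} applies with $\mf l=\n_\beta$.

In the complex case, regard $M$ as a $U$-bimodule with left annihilator $I$ and right annihilator $\check I'$. Since $\ad E$ is locally nilpotent, $M_E$ is a $U_E$-bimodule on which conjugation by $E$ is locally unipotent. Taking the unipotent square root makes $\widetilde M$ a graded $\widetilde U$-bimodule. As before it has no proper nonzero graded sub-bimodule, and it determines $M$.

The commutators with $S$ and with the elements of $S^{-1}\s(1)$ are locally nilpotent on $\widetilde M$, and $\ad H$ is semisimple with integer eigenvalues. Kashiwara's lemma therefore gives $\widetilde M=\cD\otimes\cA\otimes X$, where $X$ is the centralizer of $\cD\otimes\cA$ in $\widetilde M$. By \eqref{quotient}, $X\cong Y_I\otimes Y_{\check I'}^*\cong Y_M$, with one of its two gradings. The space $(M_E)^{\n_\beta}$ is the even part of $\C[S^{\pm1}]\otimes X$, and $\kk^\nat$ acts on it through $\Theta$. Also $\rho(\n_\beta)$ vanishes on $\ft^\nat$. So \eqref{vacuum} and the assertions after it hold with $\n_\beta$ and $Y_M$ in place of $\mf l$ and $Y$.

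We now treat both cases together. The highest weight vectors for $K$ in $M$ span a $\ft$-graded torsion-free $\C[E]$-module. Its localization at $E$ is the span of the $\kk^\nat$-highest weight vectors in \eqref{vacuum}. Its weights are dominant, so they are bounded below on each coset of $\Z\beta$. It is therefore free over $\C[E]$, with a basis of weight vectors. Let $\mu_1,\dots,\mu_l$ be their weights. Comparison with \eqref{vacuum} gives \eqref{pencils}.

It remains to bound the number of values of $t$. Fix a $\ft^\nat$-weight $\nu$ of $Y_M^+$. The weight that equals $\nu-\rho(\n_\beta)$ on $\ft^\nat$ and $t$ on $H$ occurs in $M_E$, so it is integral for $[\kk,\kk]$. If $t$ and $t'$ both occur, then $(t-t')\beta/2$ is integral. This leaves at most $d$ classes modulo $2\Z$.
\end{proof}

\begin{rem}\label{hw}
If $G/K$ is Hermitian, \eqref{pencils} shows that the summand of $\p_\C$ not containing $E$ acts locally nilpotently. So every quasi-minimal module is a highest or lowest weight module.
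\end{rem}

\section{Classification}\label{sec:class}
We can now state and prove the classification.

\begin{thm}\label{main}
Let $G$ be a connected, simply connected simple real Lie group, not of type $A_1$.
\begin{enumerate}
\item The $K$-types of a quasi-minimal module $M$ are given by \eqref{pencils}. The number of pencils is the length of $Y_M|_{\kk^\nat}$. If $d=1$, then $Y_M$ determines the $\mu_i$ modulo $\Z\beta$.
\item For every $I\in\cP$, and for every $(I,I')\in\cP\times\cP$ in the complex case, the number of isomorphism classes of irreducible $(\g_\C,K)$-modules with this annihilator is given in Table~\ref{number}.
\item All these modules are obtained from modules with completely prime annihilator by the bijections of Proposition~\ref{translate}.
\end{enumerate}
\end{thm}

\begin{prop}\label{translate}
Let $I_1,I_2\in\cP$ be linked. Translation functors induce a bijection between the irreducible $(\g_\C,K)$-modules with annihilator $I_1$ and those with annihilator $I_2$. In the complex case the same holds for either factor, the annihilator in the other factor being fixed.
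\end{prop}
\begin{proof}
Write $T_\lambda^\mu$ for the translation functor. It does not enlarge the associated variety of the annihilator. In the complex case we translate in one factor. In each step below, the two corresponding modules are subquotients of translates of each other, so the annihilator in the other factor does not change.

Suppose that the infinitesimal characters are nonintegral. Choose representatives $\lambda_1,\lambda_2$ that are congruent modulo $P$ and dominant for their common integral root system. Both are regular, so $T_{\lambda_1}^{\lambda_2}$ is an equivalence \cite[Theorem 4.1]{BG80}. The uniqueness in Fact~\ref{ideals}(3) gives the claim.

Now suppose that they are integral, and put $\mu_\alpha=\rho-\omega_\alpha$. We first compare $I(\lambda,\alpha)$ with $I(\mu_\alpha,\alpha)$. The functor $T_\lambda^{\mu_\alpha}$ gives a bijection from the irreducible modules that it does not kill onto the irreducible modules with infinitesimal character $\mu_\alpha$. For compact $K$ this is \cite[Theorem 7.171]{KV95}. For highest weight modules it is \cite[2.11]{Jan79}, which suffices in the Hermitian case by Remark~\ref{hw}. By Fact~\ref{ideals}(1) and (2), this bijection matches the annihilators $I(\lambda,\alpha)$ and $I(\mu_\alpha,\alpha)$.

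Since the Dynkin diagram is connected, it remains to compare $I(\mu_\alpha,\alpha)$ and $I(\mu_\gamma,\gamma)$ for adjacent $\alpha,\gamma\in\Pi$. We use a functorial form of Vogan's operators $T_{\alpha\gamma}$ \cite{Vog79}; compare \cite[Section 7]{Pet18}. Put
\[\Phi=T_\rho^{\mu_\gamma}T_{\mu_\alpha}^\rho,\qquad\Phi'=T_\rho^{\mu_\alpha}T_{\mu_\gamma}^\rho,\qquad\nu=\rho-\omega_\alpha-\omega_\gamma .\]
Both $\Phi'\Phi$ and $\mathrm{Id}\oplus T_\nu^{\mu_\alpha}T_{\mu_\alpha}^\nu$ send the Verma module with numerator $e^{\mu_\alpha}$ to a module with numerator $2e^{\mu_\alpha}+e^{s_\gamma\mu_\alpha}+e^{s_\alpha s_\gamma\mu_\alpha}$. These two projective functors are therefore isomorphic \cite[Section 3]{BG80}. By Fact~\ref{ideals}(1), no primitive ideal with infinitesimal character $\nu$ has associated variety inside $\overline{\Om}$. Hence $\Phi'\Phi\cong\mathrm{Id}$ on modules of finite length whose composition factors have annihilator $I(\mu_\alpha,\alpha)$. By symmetry, $\Phi$ and $\Phi'$ are inverse equivalences between this category and the corresponding one for $\gamma$.
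\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition~\ref{criterion}. Every linkage class contains a completely prime ideal, which gives (3). So it suffices to prove (2) for $J_0$ and for the ideals $J_a$.

For $J_0$ the numbers are those of \cite[Theorem 4.1]{Tam19}. In the real case of type $A_{n-1}$, the number of modules with annihilator $J_a$ is computed in \cite[Table 1.1]{Tam21}. It is $2$ for $\mf{su}(n-1,1)$, and for $\mf{sl}(n,\R)$ with $n\ge4$. For $\mf{su}(p,q)$ with $p,q\geq2$ it is $2$ if $a\in n/2+\Z$ and $0$ otherwise. For $\mf{sl}(3,\R)$ it is $3$ if $a\in\Z$ and $2$ otherwise. For the other real forms it is $0$. Since $\kappa(J_a)=a-n/2$, this agrees with Table~\ref{number}.

Let $\g=\mf{sl}(n,\C)$. By Proposition~\ref{criterion}(2) there is at most one module with annihilator $(I,I')$. As a bimodule it is a quotient of the tensor product of $U/\check I'$ with a finite-dimensional module. So $I$ and $\check I'$ must be linked, that is, $\kappa(I)=-\kappa(I')$. Conversely, if they are linked, we may assume $I=\check I'$ by Proposition~\ref{translate}. Since $I$ is prime, an irreducible sub-bimodule of $U/I$ has the required annihilator.
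\end{proof}

\section{Multiplicities of $K$-types}\label{sec:mult}
We first compute the character of $Y_I$, which makes Theorem~\ref{main}(1) explicit. Then we find where the pencils start. Formulas of the shape of the next two appear in \cite{KW18} for affine algebras; see also \cite[Section 6]{Pre07} for dimensions. If $\s$ is simply laced, roots have squared length $2$.

\begin{lem}\label{numerator}
Let $L$ be an irreducible highest weight module with annihilator $I(\lambda,\alpha)$. Let $\gamma\in\Pi$, and suppose that the root vectors for $-\delta$, $\delta\in\Pi\setminus\{\gamma\}$, act locally nilpotently. Then the numerator of $L$ is
\[\pm\sum_{w\in W}\ve(w)\,(w\omega_\alpha-\omega_\alpha,\omega_\gamma)\,e^{w\lambda}.\]
\end{lem}
\begin{proof}
By translation to the wall we may assume that $\lambda$ is regular. The function $f$ of Fact~\ref{ideals}(2) is left invariant under $s_\delta$ for $\delta\ne\gamma$, and right invariant under $s_\delta$ for $\delta\ne\alpha$. Also $f(1)=0$. Averaging over these two parabolic subgroups gives $f(w)=b\,(w\omega_\alpha-\omega_\alpha,\omega_\gamma)$ for a constant $b$.

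The function $f$ is integer-valued and takes a value $\pm1$, at the highest weight. The inner product is also integer-valued. It equals $-1$ at the product of the simple reflections along the path joining $\gamma$ to $\alpha$. Hence $b=\pm1$.
\end{proof}

Let $E$ be a root vector for a long root $\beta\in\Delta$, and put $\h^\nat=\ker\beta$. Let $D^\nat$ be the restriction to $\h^\nat$ of $\prod(e^{\delta/2}-e^{-\delta/2})$. Here $\delta$ runs over the positive roots of $\s^\nat$ and over one root from each pair $\{\delta,\beta-\delta\}$ of roots of $\s(1)$. It is well defined up to sign.

\begin{prop}\label{charY}
On $\h^\nat$ we have
\[
\pm D^\nat\operatorname{ch}Y_I=
\begin{cases}
\frac12\sum_{w\in W}\ve(w)(w\omega_\alpha,\beta)e^{w\lambda}&\text{if }I=I(\lambda,\alpha),\\[2pt]
\sum_{w\in W_\lambda}\ve(w)e^{w\lambda}&\text{if $I$ has nonintegral character $\lambda$}.
\end{cases}
\]
In the second case $\lambda$ is chosen in its $W$-orbit so that $\beta\notin\Delta_\lambda$.
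\end{prop}
\begin{proof}
After conjugating by $W$, we may assume that $-\beta$ is simple, and equal to $\alpha$ in the first case. Take $L=L(s_\alpha\lambda)$ in the first case. In the second, make $\lambda$ dominant by $W_\lambda$ and take $L=L(\lambda)$. Then $\Ann L=I$, and $E$ acts injectively on $L$. The positive roots of $\s(1)$ span a Lagrangian subspace $\mf l$, so Lemma~\ref{local} applies.

Let $N$ be the numerator of $L$. We compute the character of $L_E=\bigcup_nE^{-n}L$ modulo translation by $\Z\beta$, once from $N$ and once from the lemma. On $\h^\nat$ this gives
\[\frac{Ne^{-\rho}}{\prod_{\delta>0,\,\delta\ne-\beta}(1-e^{-\delta})}
=\frac{e^{-\rho(\mf l)}\operatorname{ch}Y_I}{\prod_{\delta\in\Delta(\mf l)}(1-e^{-\delta})}.\]
The positive roots other than $-\beta$ restrict to the positive roots of $\s^\nat$, once each, and to the weights of $\mf l$, twice each. Hence $N=\pm D^\nat\operatorname{ch}Y_I$ on $\h^\nat$. The second case now follows from Fact~\ref{ideals}(3). In the first, apply Lemma~\ref{numerator} with $\gamma=\alpha$, and average the terms for $w$ and $s_\alpha w$, whose exponentials agree on $\h^\nat$.
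\end{proof}

For the rest of this section, $\g_\C$ is simple and not of type $A$, and we return to the notation of Section~\ref{sec:criterion}. Let $\h$ be the centralizer of $\ft$ in $\g_\C$. Let $\h+\n$ be a Borel subalgebra that is stable under the Cartan involution $\theta$ and contains the positive root vectors of $\kk_\C$. Let $D_\kk$ and $D_\p$ be the products of $e^{\delta/2}-e^{-\delta/2}$ over the $\ft$-weights $\delta$ of $\n\cap\kk_\C$ and $\n\cap\p_\C$ respectively. For a $(\g_\C,K)$-module $X$ of finite length put
\[A_X=\sum_\mu[X:V(\mu)]\sum_{w\in W_K}\ve(w)e^{w(\mu+\rho_\kk)},\qquad
N_X=e^\rho\sum_j(-1)^j\operatorname{ch}_\h H^j(\n,X).\]

We use three standard properties. By Kostant's theorem, $H^*(\n\cap\kk_\C,X)$ has finite-dimensional $\ft$-weight spaces and Euler characteristic $e^{-\rho_\kk}A_X$. The Hochschild--Serre spectral sequence for $\n\cap\kk_\C\subset\n$ then gives
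\begin{equation}\label{euler}
D_\p A_X=N_X|_\ft .
\end{equation}
If $X$ has infinitesimal character $\lambda$, then $N_X$ is a finite sum supported on $W\lambda$, by the Casselman--Osborne theorem. Finally, tensoring $X$ with a finite-dimensional module multiplies $N_X$ by its character. So translation functors act on $N_X$ as they act on numerators of Verma modules.

Let $M$ be quasi-minimal, and let $W^\nat$ be the stabilizer of $\beta$ in $W_K$. It is the Weyl group of $\kk^\nat$. Put
\[a_M=\sum_{i=1}^l\sum_{u\in W^\nat}\sum_{n\ge0}\ve(u)e^{u(\mu_i+\rho_\kk)+n\beta},\]
and let $b_M$ be the same sum over $n\in\Z$. Then $A_M=\sum_{w\in W_K/W^\nat}\ve(w)\,wa_M$. If $G/K$ is non-Hermitian, then $d=1$, and \eqref{pencils} gives
\begin{equation}\label{bM}
b_M=\sum_{\xi}y(\xi|_{\ft^\nat})\,e^\xi .
\end{equation}
Here $\xi$ runs over the weight lattice of $K$, and $\sum y(\nu)e^\nu$ is the product of $\operatorname{ch}Y_M|_{\ft^\nat}$ with the Weyl denominator of $\kk^\nat$.

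Choose $\eta\in\sqrt{-1}\ft$ on which no nonzero weight of $\p_\C$ vanishes. Write $[\,\cdot\,]_\eta$ for the expansion in powers of the $e^\delta$, where $\delta$ is a weight of $\p_\C$ with $\delta(\eta)>0$.

\begin{thm}\label{blattner}
For a quasi-minimal module $M$ we have
\[A_M=\Bigl[\frac{N_M|_\ft}{D_\p}\Bigr]_\eta+\sum_{\substack{w\in W_K/W^\nat\\ (w\beta)(\eta)<0}}\ve(w)\,wb_M .\]
If $G/K$ is Hermitian and $\eta$ is central with $\beta(\eta)>0$, the last sum is empty. Moreover:
\begin{enumerate}
\item If $\s$ is not simply laced, then $M=T_{\lambda_0}^\lambda M_0$ with $M_0$ minimal. Write $D_\p A_{M_0}=\sum_wc_we^{w\lambda_0}$, using the $K$-types in \cite[Theorem 4.1]{Tam19}. Then $N_M=\sum_wc_we^{w\lambda}$.
\item If $\s$ is simply laced and $G/K$ is Hermitian, choose $\n$ so that $M$ is a highest weight module. Then $N_M$ is given by Lemma~\ref{numerator}, with $\gamma$ the noncompact simple root.
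\end{enumerate}
\end{thm}
\begin{proof}
Let $R$ be $A_M$ minus the last sum. Then $R$ is a signed sum of the series $wa_M$ with $(w\beta)(\eta)>0$ and $w(a_M-b_M)$ with $(w\beta)(\eta)<0$. So it lies in the ring of $\eta$-expansions, where $D_\p$ is invertible. The series $wb_M$ is killed by $1-e^{w\beta}$, which divides $D_\p$. Hence $D_\p R=N_M|_\ft$ by \eqref{euler}, and the formula follows.

In (1) and (2) we have $\h=\ft_\C$. Part (1) follows from \eqref{euler} and translation between regular characters. In (2), \eqref{euler} says that $N_M$ is the numerator of $M$.
\end{proof}

In the remaining cases, and for $\g_{2(2)}$, there is a simpler formula. Let $\rho^\nat$ be the half sum for $\kk^\nat$, and $W^1$ the set of $w\in W_K$ such that $w\rho_\kk$ is dominant for $\kk^\nat$. Put
\[m(Y,\mu)=\frac12\sum_{w\in W^1}\ve(w)\,\bigl[Y:V^\nat(w(\mu+\rho_\kk)-\rho^\nat)\bigr].\]

\begin{thm}\label{closed}
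Suppose that $\g_\C$ is of type $D$, $E$ or $G_2$ and that $G/K$ is non-Hermitian. Let $M$ be quasi-minimal. If its infinitesimal character is singular or nonintegral, then
\[[M:V(\mu)]=m(Y_M,\mu).\]
If $\Ann M=I(\lambda,\alpha)$ with $\lambda$ regular, then
\[[M:V(\mu)]=m(Y_M,\mu)-m(Y_{I(\rho,\alpha)},0)\,[L(\lambda):V(\mu)].\]
\end{thm}
\begin{proof}
Put $B=\sum_{w\in W_K/W^\nat}\ve(w)\,wb_M$. By \eqref{bM}, the coefficient of $e^{\mu+\rho_\kk}$ in $B$ is $2m(Y_M,\mu)$.

\emph{Step 1: $A_M-B/2$ is a finite sum.}
The $K$-module $\p_\C$ is irreducible and self-dual. As in \cite[Lemma 4.6]{Tam19}, let $w_0$ be the product of the longest elements of $W_K$ and $W^\nat$. It sends $\beta$ to $-\beta$ and preserves the positive roots of $\kk^\nat$. Its length is $\dim\n_\beta=\frac12\dim\s(1)=h^\vee-2$. The dual Coxeter number $h^\vee$ is even in our types, so $\ve(w_0)=1$.

A representative of $w_0$ in $K$ normalizes $\mf r$. After composing it with an inner automorphism coming from $\mf r_\C$, we get an inner automorphism of $\s$ that fixes the triple and acts on $\ft^\nat$ as $w_0$. Hence $\operatorname{ch}Y_M|_{\ft^\nat}$ is $w_0$-invariant, and $w_0b_M=b_M$ by \eqref{bM}.

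Now $a_M$ agrees with $b_M$ far out in the direction $\beta$, and vanishes far out in the direction $-\beta$. So $a_M+w_0a_M-b_M$ is a finite sum. Antisymmetrizing over $W_K$ shows that $2A_M-B$ is finite.

Being antisymmetric, this sum is divisible by $D_\kk$. Since $D_\p B=0$, \eqref{euler} gives
\begin{equation}\label{divisible}
N_M|_\ft=D_\p(A_M-B/2),\quad\text{which is divisible by }D_\kk D_\p .
\end{equation}
This divisibility also holds for finite-dimensional modules. It therefore holds for every translate of $M$.

\emph{Step 2: $N_M=c\sum_w\ve(w)e^{w\lambda}$ for a constant $c$, and $c=0$ unless $\lambda$ is regular and integral.}
Write $N_M=\sum_{\xi\in W\lambda}c_\xi e^\xi$. For $\g_{2(2)}$ we have $\h=\ft_\C$. Given $\xi\in W\lambda$, choose a root $\delta$ with $\langle\xi,\delta^\vee\rangle\notin\Z$. By comparing lengths, $\xi$ is the only point of $W\lambda$ in $\xi+\Z\delta$. Divisibility by $1-e^\delta$ forces $c_\xi=0$.

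Let $\s$ be simply laced, take $\lambda$ dominant, and put $c(w)=c_{w\lambda}$. For every $\lambda'\in P$ with $\lambda'-\lambda$ regular dominant, the translate $X=T_\lambda^{\lambda'}M$ has $N_X=\sum_wc(w)e^{w\lambda'}$. Fix a root $\delta$. In types $D$ and $E$ the only roots vanishing on $\ft_\C\cap\ker\delta$ are $\pm\delta$ and $\pm\theta\delta$, and $\theta\delta$ is equal or orthogonal to $\delta$. So the pointwise stabilizer of this subspace in $W$ is generated by $s=s_\delta$ and $s'=s_{\theta\delta}$.

Group the terms of $N_X|_\ft$ by their restriction to $\ft_\C\cap\ker\delta$. For generic $\lambda'$ the groups are the cosets $\langle s,s'\rangle w$. Put $z=e^{-\delta}|_\ft$. If $\theta\delta=\delta$, each group is divisible by $1-z$, so $c(sw)=-c(w)$. Otherwise
\[c(w)+c(sw)z^j+c(s'w)z^k+c(ss'w)z^{j+k}\]
is divisible by $(1-z)^2$, where $j=(w\lambda',\delta)$ and $k=(w\lambda',\theta\delta)$. The vanishing of the derivative at $z=1$ reads
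\[j\bigl(c(sw)+c(ss'w)\bigr)+k\bigl(c(s'w)+c(ss'w)\bigr)=0 .\]
The pairs $(j,k)$ are Zariski dense, so $c(ss'w)=-c(s'w)$ for all $w$. In both cases $c$ changes sign under $s_\delta$. As $\delta$ is arbitrary, $c(w)=c\,\ve(w)$. If $\lambda$ is singular this forces $c=0$.

By \eqref{divisible} and Weyl's character formula, we obtain the first assertion. For regular integral $\lambda$ we obtain $[M:V(\mu)]=m(Y_M,\mu)+c\,[L(\lambda):V(\mu)]$.

\emph{Step 3: the value of $c$.}
The constant $c$ does not change under translation between regular characters, so we may take $\lambda=\rho$. It then suffices to show that $M$ has no $K$-fixed vector.

Let $\mf a\subset\p$ be maximal abelian, and write $\rho=\rho_{\mf a}+\rho_{\mf m}$ for compatible positive systems. An irreducible spherical module is determined by a parameter $\nu\in\mf a_\C^*$, and has infinitesimal character $\nu+\rho_{\mf m}$. Suppose that this equals $w\rho$. Then $\nu$ is real and $|\nu|=|\rho_{\mf a}|$, and we may take $\nu$ dominant. Now $(\nu,\nu)=(w\rho,\nu)\le(\rho,\nu)=(\rho_{\mf a},\nu)$, which forces $\nu=\rho_{\mf a}$. So the only irreducible spherical module with infinitesimal character $\rho$ is the trivial one.
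\end{proof}

\begin{rem}
(1) For $\g_{2(2)}$ we have $\s^\nat=\mf{sl}(2,\C)$. Let $y(k)$ be the multiplicity of the weight $k$ in $Y_M$. Consider the $K$-type whose factors for the short and the long $\mathrm{SU}(2)$ have dimensions $a$ and $b$. Its multiplicity in $M$ is $y(\frac{a-3b}2)-y(\frac{a+3b}2)$. For trivial $Y_M$ this gives the pencil $a=3b$ of the minimal representation.

(2) For complex groups and in type $A$, Theorem~\ref{main}(1) and Proposition~\ref{charY} apply, but we do not give a formula for the starting points of the pencils.
\end{rem}

\section{Unitarizability}\label{sec:unitary}
We again allow every $G$ not of type $A_1$. In real rank one, quasi-minimal modules exist only for $\mf{su}(p,1)$. They are highest or lowest weight modules, so their unitarizability is settled in \cite{EHW83,Jak83}. The other cases have a uniform answer.

\begin{thm}\label{unitary}
Suppose that $\g$ has real rank at least two. A quasi-minimal module $M$ is unitarizable if and only if the finite-dimensional $\g^\nat$-module $Y_M$ is unitarizable.
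\end{thm}
\begin{proof}
\emph{Necessity.} Let $M$ be unitarizable. We claim that every $x\in\g^\nat\cap\p$ has purely imaginary eigenvalues on $Y_M$.

By naturality, $Y_M$ may be computed from a triple lying in the real Lie algebra $\mf r$. So for this claim let $E\in\mf r$. In the real case put $Z=E$ and $\sigma=-1$. In the complex case let $E_1,E_2$ be the components of $E$ in $\s\oplus\s$, and put $Z=E_1E_2$ and $\sigma=1$; here $\Theta_x$ denotes the sum of the contributions of the two factors.

The element $X=Z\Theta_x$ lies in $U(\g_\C)$ and commutes with $Z$. Taking adjoints is the composite of complex conjugation and the principal anti-automorphism. Hence $Z^*=\sigma Z$ and $X^*=-\sigma X$. It follows that for $c\in\C$ and $v\in M$,
\begin{equation}\label{norm}
\|(X-cZ)v\|^2=\|(X-\sqrt{-1}\operatorname{Im}(c)Z)v\|^2+\operatorname{Re}(c)^2\|Zv\|^2 .
\end{equation}
Each factor $E$ or $E_i$ of $Z$ commutes with its adjoint. If it acted locally nilpotently it would therefore act by zero, which is impossible. Thus $Z$ is injective. By \eqref{norm}, so is $X-cZ$ whenever $\operatorname{Re}(c)\ne0$.

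By \eqref{quotient}, a product $\prod_{c\in C}(X-cZ)$ over a finite set $C$ lies in $\Ann M$ if and only if $C$ contains all eigenvalues of $\Theta_x$ on $Y_M$. Start with the set of all eigenvalues and cancel the injective factors. The product over the purely imaginary eigenvalues still annihilates $M$, and the claim follows.

Elements of $\kk^\nat$ also have imaginary eigenvalues on $Y_M$, by \eqref{pencils}. So the center of $\g^\nat$ acts semisimply with imaginary eigenvalues. A noncompact simple ideal of $\g^\nat$ contains a nonzero element of $\p$. This element is diagonalizable on $Y_M$ with real eigenvalues, so by the claim it acts by zero. Hence the ideal acts trivially, and $Y_M$ is unitarizable.

\emph{Sufficiency.} Let $Y_M$ be unitarizable. We first show that it is irreducible under $\g^\nat$. By the rank assumption there is a nonzero $x\in\g^\nat\cap\p$. It has imaginary eigenvalues on $Y_M$, and real eigenvalues on the generating subspace $\s(1)$ of $\cH$ (of each copy of $\cH$ in the complex case). So its eigenvectors in $\s(1)$ with nonzero eigenvalue act by zero on $Y_M$. The $\s^\nat$-module $\s(1)$ is faithful, and is irreducible or the sum of two dual irreducible modules. Hence all of $\s(1)$ acts by zero. Irreducibility under $\g^\nat$ now follows from Fact~\ref{premet}(1).

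Suppose that $G/K$ is Hermitian, and use the triple of Section~\ref{sec:criterion}. The center of $\g^\nat$ lies in $\kk$, and its noncompact simple ideals act trivially. So $Y_M$ is irreducible under $\kk^\nat$, and $M=\bigoplus_{n\ge0}V(\mu+n\beta)$.

Let $\p_+$ be the summand of $\p_\C$ containing $E$. As the real rank is at least two, $\p_+$ has a root $\gamma\in W_K\beta$ that is strongly orthogonal to $\beta$. Its coroot $H_\gamma$ lies in the complexification of a noncompact simple ideal of $\g^\nat$. By \eqref{pencils},
\[\mu(H_\gamma)=-\rho(\n_\beta)(H_\gamma)=\rho(\s(1)\cap\p_\C)(H_\gamma)\ge0 .\]
The inequality holds because $\s(1)\cap\p_\C\subset\p_+$, and two roots of $\p_+$ have nonnegative inner product. In particular $\mu$ is real. So $M$ has a nondegenerate invariant Hermitian form, which we take to be positive on $V(\mu)$. Since $\mu$ is dominant, $t:=\mu(H)\ge\mu(H_\gamma)\ge0$. For a highest weight vector $v\in V(\mu)$ we have $Fv=0$, and hence
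\[\langle E^nv,E^nv\rangle=n!\,t(t+1)\cdots(t+n-1)\,\langle v,v\rangle .\]
The vector $E^nv$ is a highest weight vector of $V(\mu+n\beta)$. Nondegeneracy gives $t\neq0$, so the form is positive on every $K$-type.

Suppose that $G/K$ is non-Hermitian. Then $\g^\nat$ is complex, or is one of
\begin{gather*}
\mf{gl}(n-2,\R),\quad\mf{sl}(2,\R)\oplus\mf{so}(p-2,q-2)\ \ (p,q\ge3),\quad\mf{sl}(6,\R),\quad\mf{su}(3,3),\\
\mf{so}(6,6),\quad\mf{so}^*(12),\quad\mf e_{7(7)},\quad\mf e_{7(-25)},\quad\mf{sp}(3,\R),\quad\mf{sl}(2,\R).
\end{gather*}
None of these has a compact simple ideal, so $\dim Y_M=1$. Outside type $A$ this means that $M$ is minimal, and then $M$ is unitarizable by \cite[Corollary 5.1]{Tam19}.

In type $A_{n-1}$ the annihilator is $J_a$ or $(J_a,J_{a'})$. Let $\mf{gl}(n,\C)$ act by the operators $x_i\partial_j+\frac12\delta_{ij}$, so that the identity matrix $1_n$ acts by $a$. Take $E=x_1\partial_n$. The center of $\s^\nat$ is spanned by $x_0=\operatorname{diag}(0,1,\dots,1,0)-\frac{n-2}n1_n$, and
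\[q(x_0)=\frac1{2E}\sum_{1<j<n}(x_1\partial_j\cdot x_j\partial_n+x_j\partial_n\cdot x_1\partial_j)=\sum_{1<j<n}\Bigl(x_j\partial_j+\frac12\Bigr).\]
Hence $x_0$ acts on $Y_{J_a}$ by $-\frac{n-2}na$.

For $\mf{sl}(n,\R)$ it follows that $a\in\sqrt{-1}\R$. The even and the odd functions of degree $a-n/2$ on $\R^n\setminus\{0\}$ form two unitarily induced representations with no common $K$-type. They provide two unitarizable irreducible modules with annihilator $J_a$. By Table~\ref{number} there is no other module, unless $n=3$ and $a=0$. In that case the third one is Torasso's unitary representation \cite{Tor83,Tam21}.

For $\mf{sl}(n,\C)$, the element $\zeta x_0\in\g^\nat$ $(\zeta\in\C)$ acts by $-\frac{n-2}n(a\zeta-a'\bar\zeta)$. So $a'=\bar a$, and $a+a'\in\Z$ by Table~\ref{number}. The functions of bidegree $(a-n/2,-\bar a-n/2)$ on $\C^n\setminus\{0\}$ then form a unitarily induced representation annihilated by $(J_a,J_{a'})$. By uniqueness, $M$ is a summand of it.
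\end{proof}

\begin{cor}
Let $M$ be quasi-minimal.
\begin{enumerate}
\item Suppose that $\g$ is not of type $A$, and is not $\mf{so}(p,2)$ $(p\ge5)$ or $\mf{so}^*(2n)$. Then $M$ is unitarizable if and only if it is minimal.
\item Suppose that $\g$ is of type $A$ and has real rank at least two. Then $M$ is unitarizable if and only if its annihilator is some $J_a$ for $\g=\mf{su}(p,q)$, is $J_a$ with $a\in\sqrt{-1}\R$ for $\g=\mf{sl}(n,\R)$, and is some $(J_a,J_{\bar a})$ for $\g=\mf{sl}(n,\C)$.
\end{enumerate}
\end{cor}
\begin{proof}
The non-Hermitian cases were settled in the proof above. For $\g=\mf{sp}(n,\R)$, $\mf e_{6(-14)}$, $\mf e_{7(-25)}$ and $\mf{su}(p,q)$, the algebra $\g^\nat$ is $\mf{sp}(n-1,\R)$, $\mf{su}(5,1)$, $\mf{so}(10,2)$ and $\mf u(p-1,q-1)$ respectively. These have no compact simple ideal, so a unitarizable $Y_M$ is one-dimensional. Conversely, a one-dimensional $Y_M$ is trivial in the first three cases. In the last case it is unitary, because $a$ is real by Table~\ref{number}.
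\end{proof}

\begin{rem}
The exceptions in (1) cannot be dropped. For $\mf{so}(p,2)$ and $\mf{so}^*(2n)$, the algebra $\g^\nat$ has the compact ideal $\mf{so}(p-2)$ or $\mf{su}(2)$. The spinor singletons of $\mf{so}(p,2)$, and the theta lifts to $\mf{so}^*(2n)$ of the nontrivial irreducible representations of $\mathrm{Sp}(1)$, are unitarizable and quasi-minimal but not minimal.
\end{rem}

\end{document}
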